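\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\fr}{\operatorname{fr}}

\begin{document}

\title{On the Computability and the Complexity of the Canonical Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The canonical genus of a knot or link is the least genus of a surface
produced by Seifert's algorithm from one of its diagrams. Can this minimum
over infinitely many diagrams be computed, and if so, how hard is it to
compute? It is shown here that the canonical genus is computable for all
knots and links, and that computing it for links is NP-hard. Both
statements hold for the twist number as well. The algorithm rests on an
effective description of all twistings along an unlink that turn one given
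link into another. The hardness proof uses links of clasped rings, whose
canonical genus determines the weight of a minimum three-terminal cut in a
graph.
\end{abstract}

\section{Preliminaries.}

Links are oriented and lie in $S^3$, and $\cong$ denotes ambient isotopy.
An algorithm receives a link as a diagram. Standard facts on Seifert
manifolds and the JSJ decomposition can be found in~\cite{Hat}.

\subsection{Diagrams and Canonical Surfaces.}

Let $D$ be a diagram with $c(D)$ crossings and $s(D)$ Seifert circles. Its
\emph{canonical surface} $F(D)$ has a disc for every Seifert circle and a
half-twisted band for every crossing, so that $\chi(F(D))=s(D)-c(D)$. It
retracts to the \emph{Seifert graph}, a bipartite graph with the circles as
vertices and the crossings as edges. We write $g(D)$ for the sum of the
genera of the components of $F(D)$. The \emph{canonical genus} $g_c(L)$ is
the minimum of $g(D)$ over all diagrams of $L$.

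A \emph{twist} of $D$ is a disc in which $D$ is a $2$-braid $\sigma^j$ with
$j\ne0$. Let $t(D)$ be the least number of disjoint twists containing all
crossings. The \emph{twist number} $t(L)$ is the minimum of $t(D)$ over all
diagrams of $L$; compare~\cite{Lac04}.

\subsection{Twisting along an Unlink.}

Let $C=c_1\cup\dots\cup c_k$ be an unlink in the complement of a link
$L_0$, given together with disjoint spanning discs. For $n\in\Z^k$, the
link $L_0(n)$ results from $n_i$ full twists along the $i$-th disc, for
every $i$. Equivalently, one performs Dehn surgery with slopes
$\mu_i-n_i\lambda_i$, where $\mu_i,\lambda_i$ are the meridian and the
longitude of $c_i$.

The \emph{framing} $\fr(x)$ of a slope $x$ on a torus in $S^3$ is the
linking number of two parallel curves of that slope. If the torus misses
$C$, twisting changes the framing to
\begin{equation}\label{eq:framing}
\fr(x)+\sum_{j=1}^k n_j\,\lk(x,c_j)^2 .
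\end{equation}

\subsection{Geometric Pieces of Links.}\label{sec:pieces}

Write a link as a split union of non-split links, and cut their exteriors
along the JSJ tori. We call the resulting manifolds the \emph{pieces} of
the link. Each piece is well defined up to isotopy in $S^3$, and is
hyperbolic or Seifert fibred. A Seifert manifold with boundary in $S^3$ has
planar base. We call it \emph{large} unless it is a solid torus or
$T^2\times I$. A large Seifert manifold in $S^3$ has incompressible
boundary and a unique fibration.

Conversely, suppose that a link exterior is a union, along boundary tori,
of hyperbolic manifolds, large Seifert manifolds and copies of
$T^2\times I$. Then it is irreducible. Its pieces are obtained by absorbing
the products and uniting adjacent Seifert manifolds whose fibres match.

We shall use the following known results. The \emph{normalized length} of
a slope on a cusp torus is its Euclidean length divided by the square root
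of the area of the torus.

\begin{thm}[Known algorithms]\label{thm:known}
\leavevmode
\begin{enumerate}
\item Isotopy of oriented links is decidable; see~\cite[Theorem~1.1]{CL}.
\item One can compute the pieces of a link, the fibrations of the Seifert
pieces, and the hyperbolic structures of the others~\cite{JT,Kup}. In
particular, normalized lengths can be computed to any precision.
\item One can compute a positive lower bound for the lengths of closed
geodesics in a triangulated hyperbolic manifold of finite
volume~\cite[Theorem~1.1]{Scu}.
\end{enumerate}
\end{thm}

\begin{thm}[{Effective filling; \cite{HK}, \cite[Corollary~6.13]{FPS}}]
\label{thm:fill}
Fill some cusps of a hyperbolic $3$-manifold of finite volume along slopes
of normalized lengths $\ell_j$, and let $\ell^{-2}=\sum_j\ell_j^{-2}$. If
$\ell\ge7.823$, then the result is hyperbolic, and the cores are geodesics
of total length less than $2\pi/(\ell^2-28.78)$.
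\end{thm}

\section{Problem Statement and Preliminary Results}

The ordinary genus of a knot can be computed with normal surfaces. Whether
it is at most a given number is a question in NP~\cite{AHT} and in
co-NP~\cite{Lac21}. The canonical genus is defined through projections
rather than through the exterior, so these methods do not apply to it
directly.

\begin{prob}\label{prob:main}
Is there an algorithm that computes $g_c(L)$? Is there an efficient one?
\end{prob}

The usual way to determine $g_c$ is to find a diagram attaining Morton's
lower bound, which comes from the $z$-degree of the skein
polynomial~\cite{Mor}. This works for alternating knots and for many
Whitehead doubles~\cite{Tri,Gru}, but the bound is not always
sharp~\cite{Sto08}. Brittenham~\cite{Bri} and Stoimenow~\cite{Sto01} showed
that the knots of bounded canonical genus arise by twisting from finitely
many diagrams, and Stoimenow described these diagrams for genus two and
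three~\cite{Sto08}. We need their observation for links, so we include a
proof.

For a diagram $D'$, place a small circle around each band of $F(D')$, and
write $D'(n)$ for the result of twisting along these circles. Each crossing
is thereby replaced with an odd number of crossings in the same band.
Hence $F(D'(n))$ is homeomorphic to $F(D')$.

\begin{lem}\label{lem:generators}
A link $L$ with $r$ components has $g_c(L)\le g$ if and only if it has a
diagram $D'(n)$ with $g(D')\le g$ and $c(D')\le6(2g+r)$.
\end{lem}

\begin{proof}
Sufficiency was just noted. Conversely, let $g(D)\le g$, so that
$b_1(F(D))\le2g+r$. We treat each connected part of $D$ separately, and
reduce it to at most $6b$ crossings, where $b$ is the first Betti number of
its Seifert graph.

A bridge of the Seifert graph is a nugatory crossing. Removing it contracts
the bridge and preserves the genus, so we may assume that there are no
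bridges. If $b=0$, no crossing is left. A Seifert circle of degree two now
has both crossings on the same side, since otherwise they would be bridges.
Its other side is therefore an empty bigon, and a path whose inner vertices
have degree two is a single twisted band.

If $b\ge2$, suppressing the vertices of degree two leaves at most $3b-3$
edges. If $b=1$, the graph is one closed path. Shorten each of these paths
to one or two edges, keeping its parity. The original link is recovered by
inserting full twists in the bands.
\end{proof}

It remains to decide whether $L$ occurs in a given twist family. The skein
polynomial does not bound the twisting parameters, since it is constant on
some infinite twist families~\cite{Kan}. The closest general result is due
to Schmalian~\cite[Theorem~1.5]{Sch}: one can decide whether one compact
oriented $3$-manifold with toroidal boundary is a Dehn filling of another.
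In our situation only the slopes $\mu_i-n_i\lambda_i$ are allowed, and the
homeomorphism has to respect the meridians and the orientation of the link.
Section~\ref{sec:twist} solves this constrained problem. Bounding filling
slopes by short geodesics and exceptional fibres is a standard technique;
for twisting along a single circle, see also~\cite{KMS}.

As for the second question, de Mesmay, Schaefer and Sedgwick proved that
the crossing number of links is NP-hard, using linking numbers to force
crossings~\cite{MSS}. A count of crossings does not bound $g(D)$ from
below, so we shall count edges in minors of a graph drawn on $F(D)$
instead. We reduce from the three-terminal cut problem~\cite{DJPSY}, as
Cabello did for the crossing number of graphs~\cite{Cab}. An additional
difficulty is that the drawings belonging to different cuts must all
represent the same link.

\section{Twist Families.}\label{sec:twist}

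Fix $L_0$ and $C$. Call $c_i$ \emph{vertical} if the boundary of its
tubular neighborhood $N(c_i)$ lies in a large Seifert piece of $L_0\cup C$
whose fibre has slope $\lambda_i$. These are the circles for which long
twisting creates neither a short geodesic nor an exceptional fibre.

\begin{lem}\label{lem:vertical}
Let $c_i$ be vertical, with piece $X_i$.
\begin{enumerate}
\item Some complementary region $V_i$ of $X_i$ in $S^3$ is a solid torus
whose meridian is the fibre.
\item The piece $X_i$ is the product of a planar surface and a circle.
\item Every $c_j$ with $\partial N(c_j)\subset\partial X_i$ is vertical. In
particular, $V_i\ne N(c_j)$.
\end{enumerate}
\end{lem}

\begin{proof}
A fibre $f$ on a boundary torus of $X_i$ is unknotted and has framing zero,
because this is true of $\lambda_i$. The torus bounds a solid torus, on
which $f$ is a $(p,q)$-curve with $pq=0$. Thus $f$ is a meridian, or a
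longitude of an unknotted solid torus. In both cases it bounds a disc on
one side of the torus.

Suppose that this side is never the complementary region of $X_i$. Then a
regular fibre has linking number zero with every cycle in
$S^3\setminus X_i$. By Alexander duality it vanishes in $H_1(X_i)$. But the
fibre of a Seifert manifold with boundary and planar base has infinite
order in homology. This proves the first claim.

An exceptional fibre would have a fibred neighborhood meeting
$\partial V_i$ in an annulus. Together with a thickened meridian disc of
$V_i$, this gives a punctured nontrivial lens space in $S^3$, which is
impossible. Finally, for $j\ne i$, the fibre on $\partial N(c_j)$ is
isotopic to $c_i$ in the complement of $c_j$. It has linking number zero
with $c_j$, so its slope is $\lambda_j$.
\end{proof}

\begin{prop}\label{prop:bound}
Given $L_0$, $C$ with $k\ge1$, and a link $L$, one can find one of the
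following:
\begin{enumerate}
\item[(a)] an index $i$ such that $L_0(n)$ does not depend on $n_i$;
\item[(b)] indices $i\ne j$ such that $L_0(n)$ depends on $n_i,n_j$ only
through $n_i+n_j$;
\item[(c)] a number $B$ such that $L_0(n)\cong L$ implies
$\min_i|n_i|\le B$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider a non-split summand $\Lambda$ of $L_0\cup C$ that contains a
circle of $C$. All pieces and circles below are those of $\Lambda$. If
$\Lambda$ is an unknot or a Hopf link, we have (a). Otherwise $\Lambda$
contains a component of $L_0$, and its Seifert pieces are large.

If a piece contains two vertical circles, then their longitudes cobound an
annulus in the exterior, and twisting along this annulus gives (b). If some
$V_i$ is the neighborhood of a component of $L_0$, then $c_i$ is a meridian
of that component, and we have (a). These situations can be recognized by
Theorem~\ref{thm:known}. Assume that neither occurs. Then each
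$\partial V_i$ is a JSJ torus.

Let all $|n_i|$ be large, and fill the pieces one at a time. A hyperbolic
piece stays hyperbolic by Theorem~\ref{thm:fill}. The piece $X_i$ of a
vertical circle is filled along a slope meeting the fibre once, and becomes
a product with at least two boundary tori. If $c_j$ lies in any other
Seifert piece, the filling slope meets the fibre $f$ at least
$|n_j|-\Delta(f,\mu_j)$ times, where $\Delta$ is the intersection number.
A boundary circle of the base is then replaced by a cone point of at least
that order, and the piece stays large. Thus, beyond a computable threshold,
Section~\ref{sec:pieces} describes the pieces of the twisted summand. They
are pieces of $L_0(n)$. Suppose now that $L_0(n)\cong L$.

\emph{Case 1: some $c_i$ lies in a hyperbolic piece.} The filled piece is a
piece of $L$. By Theorem~\ref{thm:fill} it contains a closed geodesic whose
length tends to zero, at a computable rate, as $\min_j|n_j|$ grows. The
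lower bound of Theorem~\ref{thm:known}, applied to the pieces of $L$,
gives (c).

\emph{Case 2: some $c_i$ in a Seifert piece is not vertical.} A large
Seifert piece of $L$ then has an exceptional fibre of order at least
$|n_i|-\Delta(f,\mu_i)$. This gives (c).

\emph{Case 3: all circles are vertical.} Choose $i$ such that $V_i$ is
maximal under inclusion, and put $T=\partial V_i$. A basis of $H_1(T)$
consists of the fibre $f$ and the slope $l$ that is null-homologous outside
$V_i$. Since $c_i$ is parallel to a meridian of $V_i$, a slope $x=pl+qf$
has $\lk(x,c_i)=\pm p$.

We claim that $\lk(x,c_j)=0$ for $j\ne i$. First,
$\lk(f,c_j)=\pm\lk(c_i,c_j)=0$. If $c_j\subset V_i$, then $\lk(l,c_j)=0$ by
the choice of $l$. Otherwise $V_i\cup X_i$ lies in a complementary region
of $X_j$, and by maximality this region is not $V_j$. Then $c_j$ bounds a
disc in $N(c_j)\cup X_j\cup V_j$, which misses $T$. The claim follows, and
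by~\eqref{eq:framing} the framing of $x$ after twisting is
\begin{equation}\label{eq:grow}
\fr(x)+n_ip^2 .
\end{equation}

Let $Y\subset V_i$ be the piece adjacent to $T$. If $Y$ is Seifert fibred,
let $x$ be its fibre, which differs from $f$ because $T$ is a JSJ torus. If
$Y$ is hyperbolic, fix any slope $x\ne f$. In both cases $p\ne0$. The piece
$Y$ is not filled, since $Y=X_j$ would imply $\lk(c_j,c_i)=\pm p\ne0$.

If $Y$ is Seifert fibred, then~\eqref{eq:grow} is the linking number of two
regular fibres in a large Seifert piece of $L$. If $Y$ is hyperbolic,
then~\eqref{eq:grow} is the framing of a slope on a hyperbolic piece of
$L$, and the normalized length of that slope is independent of $n$. In
either case we can compute a finite list containing all possible values.
This bounds $|n_i|$ and gives (c).
\end{proof}

A \emph{block set} is a subset of $\Z^k$ defined by zero or more equations
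$\sum_{i\in I_a}n_i=b_a$, where the index sets $I_a$ are nonempty and
pairwise disjoint. A block set is never empty.

\begin{thm}[The Twisting Theorem]\label{thm:twist}
The set $\{\,n\in\Z^k\mid L_0(n)\cong L\,\}$ is a finite union of block
sets, and these can be computed from $L_0$, $C$ and $L$.
\end{thm}

\begin{proof}
We use induction on $k$. For $k=0$, apply Theorem~\ref{thm:known}. For
$k\ge1$, apply Proposition~\ref{prop:bound}. In case (a), delete $c_i$ and
leave $n_i$ free. In case (b), delete $c_j$ and substitute $n_i+n_j$ for
$n_i$ in the resulting equations. In case (c), go through all pairs $(i,a)$
with $|a|\le B$. Perform $a$ twists along the $i$-th disc, which does not
move the other discs, and delete $c_i$. Then solve the smaller problem and
add the equation $n_i=a$.
\end{proof}

This answers the first question of Problem~\ref{prob:main}.

\begin{thm}\label{thm:computable}
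The canonical genus and the twist number of knots and links are computable.
\end{thm}

\begin{proof}
To decide whether $g_c(L)\le g$, list the finitely many $r$-component
diagrams $D'$ allowed by Lemma~\ref{lem:generators}, and apply
Theorem~\ref{thm:twist} to each of them.

To decide whether $t(L)\le t$, list the $r$-component diagrams whose
crossings lie in at most $t$ marked twists with one or two crossings each.
Place a circle around each marked twist. Twisting along these circles
produces exactly the $r$-component links of twist number at most $t$, so
Theorem~\ref{thm:twist} applies again. Now try $g,t=0,1,2,\dots$ in turn.
\end{proof}

\section{Links of Rings.}\label{sec:rings}

A \emph{drawing} of a connected simple graph $G$ is a polygonal embedding
in $\mathbb{R}^3$ whose vertical projection is locally injective and has
only transverse double points of edges. The blackboard thickening of a
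drawing is an oriented ribbon surface $R$, with a disc for each vertex and
a band for each edge.

Given positive integers $h$ and $m_e$, for the edges $e$ of $G$, we draw
counterclockwise circles, called \emph{rings}, on $R$. Along the band of
$e$ we put $m_e$ long thin rings side by side. In the disc of a vertex we
put a rectangular array of small rings. It has $h$ rows, and one column for
each long ring arriving at that vertex. Horizontal and vertical neighbors
in the array overlap in a small lens, and so do each long ring and the top
ring of its column. There are no other overlaps on $R$. We make every
overlap into a Hopf clasp, and denote the number of clasps by $E$. The
resulting link $L(R)$ lies in a thin neighborhood of $R$, and is carried
along by isotopies of $R$.

The following count of Seifert circles is the one used by Tripp for
antiparallel doubles~\cite{Tri}; see also~\cite{Gru}.

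\begin{lem}\label{lem:upper}
For a drawing with ribbon $R$, let $X$ be the sum of $m_em_f$ over its
crossings, where $e$ and $f$ are the edges that cross. Then
$$g_c(L(R))\le X\qquad\text{and}\qquad t(L(R))\le E+4X .$$
\end{lem}

\begin{proof}
In the projection $D$ of $L(R)$, long rings pass over one another at $X$
places, with four crossings at each. Thus $c(D)=2E+4X$ and
$t(D)\le E+4X$. Let $r$ be the number of rings. The projected discs of the
rings form a neighborhood of a connected plane graph with $r+X$ vertices
and $E+2X$ edges, hence with $2-r+E+X$ faces. The Seifert circles bound
these faces, the $E$ lenses, and the $X$ doubly covered squares. Therefore
$s(D)-c(D)=2-r-2X$, that is, $g(D)=X$.
\end{proof}

Now let $D$ be an arbitrary diagram of $L(R)$. Its \emph{Gauss graph}
consists of the rings together with a chord for each crossing, joining the
two points that lie over it. This graph embeds in $F(D)$, with the rings as
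the boundary and each chord running across its band. Two clasped rings have
linking number $\pm1$, so at least two chords join them. In particular,
$F(D)$ is connected.

We single out two kinds of connected subgraphs. A \emph{row} of a vertex
consists of the rings in one row of its array and the chords between
consecutive ones. Next, a long ring and its two columns form a chain of
rings. Choose two chords between any two consecutive rings of this chain.
On each inner ring, two disjoint arcs connect the ends of the two incoming
chords to the ends of the two outgoing ones, whatever their cyclic order.
We obtain two disjoint paths, each meeting every ring of the chain, and
call them \emph{tracks}.

Thus a vertex has $h$ rows and an edge $e$ has $2m_e$ tracks. Distinct rows
are disjoint, and so are distinct tracks. Every track of $e$ meets every
row of both ends of $e$. Two rows or tracks are \emph{distant} if the
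vertices or closed edges to which they belong are disjoint in $G$. Distant
subgraphs are disjoint, and no ring met by one is clasped with a ring met
by the other. Two disjoint subgraphs \emph{touch} if a chord joins them,
which happens exactly when their projections intersect.

\begin{lem}\label{lem:touch}
Let $\mathcal A$ and $\mathcal B$ be families of rows and tracks, all of
whose members, taken together, are pairwise disjoint. The number of distant
touching pairs in $\mathcal A\times\mathcal B$ is at most
$$2|\mathcal A|+2|\mathcal B|+\min\{4g(D),\,t(D)-E\}.$$
\end{lem}

\begin{proof}
Contract each member to a point, keep one chord for each touching pair, and
delete the rest of the Gauss graph. The result is a simple bipartite graph
embedded in a surface of genus $g(D)$. By Euler's formula it has at most
$2(|\mathcal A|+|\mathcal B|)+4g(D)$ edges.

For the other bound, cover the crossings by $t(D)$ twists. Each of the $E$
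clasped pairs of rings needs a twist of its own. A chord between distant
members lies in a twist between two rings that are not clasped. No track
enters or leaves a ring inside such a twist, so each of its two strands
meets at most one member. Hence the twist accounts for at most one pair.
\end{proof}

\section{Three-Terminal Cuts}

We first prepare instances of the cut problem that fit into a book with
three pages. Call a graph $J$ without isolated vertices \emph{arranged} if
it comes with a linear order of its vertices and with \emph{types}
$\tau(v)\in\Z/3$, subject to two conditions: adjacent vertices have
different types, and edges with the same pair of types do not interlace in
the order. Let $\alpha(J)$ denote the largest size of an independent set.

\begin{lem}\label{lem:arranged}
Given an arranged graph $J$ and an integer $a$, it is NP-hard to decide
whether $\alpha(J)\ge a$.
\end{lem}

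\begin{proof}
The problem is NP-hard for planar graphs~\cite{GJS}. Replace a vertex $v$
by a path $v'uv''$, and distribute its edges between $v'$ and $v''$. This
\emph{splitting} increases $\alpha$ by exactly one. Indeed, an independent
set is enlarged by replacing $v$ with $v',v''$, or else by adding $u$.
Conversely, we replace $v',v''$ with $v$ if both are present, and otherwise
delete at most one vertex. Subdividing an edge twice is a special case of
splitting.

Draw the planar graph with its vertices on a line and with polynomially
many transverse intersections between the edges and the line. For instance,
take a straight-line drawing and straighten a monotone polygonal curve
through its vertices. At each intersection, subdivide the edge by two
consecutive vertices on the line. All edges can now be drawn as
non-crossing arcs above or below the line.

Split each vertex into a path along the line, with exactly one arc ending
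at every second vertex of the path, so that the arcs become disjoint. Give
types $0,1$ to the two ends of each upper arc, and types $1,2$ to the two
ends of each lower arc. Give each remaining vertex a type different from
those of its two neighbors. The edges of the paths join consecutive
vertices, so they interlace with nothing.
\end{proof}

Let $J$ be arranged. Direct its edges from type $c$ to type $c+1$, and let
$d(v)$ and $d^-(v)$ be the degree and the in-degree. We form a graph
$\Gamma$ with edge weights $w_e$ by adding \emph{terminals} $t_0,t_1,t_2$.
The edges of $J$ have weight one. A vertex $v$ of type $c$ is joined to
$t_c$ with weight $d(v)+1$, and to $t_{c+1}$ with weight $d(v)+d^-(v)$.

A \emph{cut} is a set of edges that meets every path between distinct
terminals. A \emph{labelling} assigns an element of $\Z/3$ to each vertex,
with $t_c$ labelled $c$. Its \emph{cost} is the weight of the edges whose
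ends have different labels. The least weight $\kappa(\Gamma)$ of a cut
equals the least cost of a labelling. We call a labelling \emph{standard}
if every vertex $v$ of $J$ has label $\tau(v)$ or $\tau(v)+1$.

\begin{lem}\label{lem:cut}
The least cost is attained by a standard labelling, and
$$\kappa(\Gamma)=|V(J)|+3|E(J)|-\alpha(J).$$
\end{lem}

\begin{proof}
Changing the label of $v$ from $\tau(v)+2$ to $\tau(v)$ saves $d(v)+1$ and
costs at most $d(v)$. So an optimal labelling is standard. Put $x_v=1$ if
$v$ has label $\tau(v)$, and $x_v=0$ otherwise. An edge from $u$ to $v$
then costs $1-x_v+x_ux_v$. The two terminal edges of $v$ cost
$d(v)+1+(d^-(v)-1)x_v$. The total is
$$|V(J)|+3|E(J)|+\sum_{uv\in E(J)}x_ux_v-\sum_vx_v .$$
If $x_u=x_v=1$ on an edge, setting $x_u=0$ does not increase this number.
Hence it is minimized by a largest independent set.
\end{proof}

The \emph{frame} $\Phi$ is the graph with vertices $p,p',y_c,t_c$ and the
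twelve edges
$$py_c,\quad p'y_c,\quad t_cy_{c-1},\quad t_cy_c\qquad(c\in\Z/3).$$
Let $G$ be the union of $\Phi$ and $\Gamma$ along the terminals. The next
lemma provides a single ribbon surface that serves all standard labellings.

\begin{lem}\label{lem:drawing}
One can construct in polynomial time a drawing of $G$ whose ribbon $R$ has
the following property. For every standard labelling, $R$ is isotopic to
the ribbon of a drawing in which
\begin{enumerate}
\item the frame does not cross itself;
\item an edge of $\Gamma$ crosses the frame once if its ends have different
labels, and not at all otherwise;
\item every edge of $\Gamma$ consists of at most nine straight segments.
\end{enumerate}
\end{lem}

\begin{proof}
Embed $\Phi$ in the horizontal plane. Let $y_0y_1y_2$ be a large
equilateral triangle with centre $p$, let the $t_c$ be the midpoints of its
sides, and keep $p'$ and its edges outside. Write $Q_c$ for the triangle
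$py_{c-1}y_c$.

We begin with a model of $\Gamma$ made of vertical segments, called
\emph{posts}, and horizontal segments, called \emph{legs}. The vertices of
$J$ are disjoint posts above $p$, in the given order. The terminal $t_c$ is
a tall post standing on the point $t_c$, and each terminal edge is a single
leg. An edge from type $c$ to type $c+1$ lies above the segment $py_c$. It
consists of an outward leg, a post which we call its \emph{bend}, and a
returning leg. Give all legs different positive integer heights. Since $J$
is arranged, we can do this so that the height intervals of the bends above
$py_c$ are nested or disjoint. Place each bend at a distance from the
central axis equal to its length. The model is then embedded.

Replace each post by a \emph{block}, a polygonal piece in general position
inside a very thin cylinder around the post. A block has a short horizontal
stub pointing along each of its legs. In a bend, one segment joins the two
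stubs. In the block of a vertex, one segment joins each stub to the vertex,
which sits at the foot of the post. The block of $t_c$ is kept over the
interior of $Q_c$, except for $t_c$ itself. Each edge now has at most nine
segments.

Given a standard labelling, translate blocks horizontally by the distance
$1/10$, keeping the legs straight. If a vertex of $J$ has label $c$, move
its block towards $t_c$. Move the bend of an edge from $u$ to $v$ sideways,
to the triangle given by the label of $u$; this is one of the two triangles
next to it. A leg stays at its own height, where all posts other than its
own two are far from it. The projection also stays locally injective, since
the blocks move rigidly and each leg remains almost parallel to its stubs.
Hence the ribbons for all standard labellings are isotopic. A much smaller
perturbation makes the projection generic.

As $Q_c$ is convex, a leg with both ends over $Q_c$ does not cross the
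frame. An edge has a leg of the other kind exactly when its labels differ,
and then it has just one. Seen from $p$, this leg sweeps an angle of about
$120^\circ$ between two bisectors, if it ends at a terminal. If it starts
at a bend, it sweeps either a little more than $60^\circ$ or a little less
than $180^\circ$, ending at a bisector. In each case it crosses exactly one
of the segments $py_c$.

The model has polynomial size, and cylinders of inverse polynomial radius
are thin enough. So the drawing for the labelling $\tau$ can be written
down in polynomial time.
\end{proof}

We can now answer the second question of Problem~\ref{prob:main}.

\begin{thm}\label{thm:hard}
Given a link $L$ and an integer $b$, it is NP-hard to decide whether
$g_c(L)\le b$. It is also NP-hard to decide whether $t(L)\le b$.
\end{thm}

\begin{proof}
By Lemmas~\ref{lem:arranged} and~\ref{lem:cut}, it is NP-hard to decide
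whether $\kappa(\Gamma)\le k$. We may assume $0\le k\le W$, where $W$ is
the total weight of $\Gamma$. Put
$$\nu=|V(G)|+|E(G)|+W,\qquad M=400\nu^4,\qquad \xi=(4k+1)M^3 .$$
Let $L=L(R)$, with $R$ from Lemma~\ref{lem:drawing} and with
$$h=M^3,\qquad m_e=M^2\ \text{ on }\Phi,\qquad m_e=Mw_e\ \text{ on }\Gamma.$$
A diagram of $L$ can be constructed in polynomial time. We show that each
of the inequalities $g_c(L)\le\xi/4$ and $t(L)\le E+\xi$ is equivalent to
$\kappa(\Gamma)\le k$.

If $\kappa(\Gamma)\le k$, take the drawing for an optimal standard
labelling. Two segments cross at most once, so
$$X\le kM^3+81W^2M^2\le\xi/4 .$$
Both inequalities follow from Lemma~\ref{lem:upper}.

Conversely, let $D$ be a diagram of $L$ with
$\min\{4g(D),t(D)-E\}\le\xi$. Choose one row for each vertex and one track
for each edge of $G$, uniformly and independently. Call the choice
\emph{bad} if it contains a distant touching pair consisting of two rows,
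of a row and a track, or of two tracks of $\Phi$. Such a pair is drawn from
two families whose sizes $a,a'$ satisfy $a,a'\ge2M$ and $aa'\ge2M^4$. By
Lemma~\ref{lem:touch}, it touches with probability at most
$$\frac2a+\frac2{a'}+\frac{\xi}{aa'}\le\frac{2k+3}{M}.$$
There are at most $\nu^2$ pairs of families. Hence the probability
$\varepsilon$ of a bad choice satisfies
\begin{equation}\label{eq:bad}
(k+1)\varepsilon\le\frac{3\nu^4}{M}<\frac14 .
\end{equation}

Let $S$ be the set of edges of $\Gamma$ whose chosen track touches a
distant chosen track of $\Phi$. \emph{We claim that $S$ is a cut unless the
choice is bad.} Pick a point in each chosen row. For each edge $uv$, join
the points of $u$ and $v$ by a path inside the two rows and the track of
$uv$. Projecting these paths gives a continuous map from $G$ to the plane.

Every path between distinct terminals in $\Gamma$ contains a path $P$
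between some $t_c$ and $t_{c+1}$ that avoids the third terminal. In
$P\cup\Phi$ there is a subdivision of $K_{3,3}$ with parts $\{p,p',t_c\}$
and $\{y_0,y_1,y_2\}$. One branch is $P$ followed by $t_{c+1}y_{c+1}$, and
the other branches are edges of $\Phi$. By van Kampen's theorem~\cite{vK},
every continuous map from $K_{3,3}$ to the plane sends some two disjoint
edges to intersecting sets. So there are disjoint edges of $G$ in different
branches whose images meet, and at least one of them lies in $\Phi$. Some
row or track used for one of them therefore touches a row or track used for
the other. This pair is distant. If the choice is not bad, it consists of a
track of $P$ and a track of $\Phi$. Thus $P$ contains an edge of $S$, as
claimed.

It remains to estimate the weight $w(S)$. There are $2MW$ tracks of
$\Gamma$ and $24M^2$ tracks of $\Phi$. By Lemma~\ref{lem:touch}, they form
at most $4MW+48M^2+\xi$ distant touching pairs. A pair involving an edge
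$e$ of $\Gamma$ is chosen with probability $1/(4M^3w_e)$, and then
contributes at most $w_e$ to $w(S)$. Therefore
$$(1-\varepsilon)\,\kappa(\Gamma)\le\mathbb{E}[w(S)]
\le\frac{4MW+48M^2+\xi}{4M^3}
=k+\frac14+\frac{W}{M^2}+\frac{12}{M}<k+\frac12 .$$
If $\kappa(\Gamma)\ge k+1$, the left-hand side exceeds $k+\frac34$
by~\eqref{eq:bad}. Hence $\kappa(\Gamma)\le k$.
\end{proof}

\section{Conclusion}

The canonical genus and the twist number can be computed for every knot
and link, although there are infinitely many diagrams of each genus and
each positive twist number. The reason is Theorem~\ref{thm:twist}: the
twistings that yield a given link form finitely many computable block sets.
Unless $\mathrm{P}=\mathrm{NP}$, neither invariant can be computed for
links in polynomial time. Unless $\mathrm{NP}=\text{co-NP}$, sharp lower
bounds for them do not even have efficiently verifiable certificates in
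general, in contrast with the ordinary genus of knots.

Two questions are not settled here. We have given no estimate for the
running time of the algorithm, and it would be useful to know whether
$g_c(L)$ is always attained by a diagram whose size is polynomial in the
crossing number of $L$. Also, the links in Theorem~\ref{thm:hard} have many
components, because linking numbers are used to find the rows and tracks in
an arbitrary diagram. Our proof does not show that the problem remains
NP-hard for knots.

\end{document}
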